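\documentclass[11pt,leqno]{article}
\usepackage{a4wide}
\usepackage{amssymb,amsthm,amsmath}
\usepackage{enumerate}
\usepackage{hyperref}

\newcommand{\Ker}{\mathrm{Ker}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\Gal}{\mathrm{Gal}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\Zp}{\mathbb{Z}_p}
\newcommand{\Qp}{\mathbb{Q}_p}
\newcommand{\DD}{\mathbb{D}}
\newcommand{\MM}{\mathbb{M}}
\newcommand{\bs}{[\![}
\newcommand{\js}{]\!]}
\newtheorem{pro}{Proposition}[section]
\newtheorem{lem}[pro]{Lemma}
\newtheorem{cor}[pro]{Corollary}
\theoremstyle{definition}
\newtheorem{df}[pro]{Definition}
\newtheorem{rem}[pro]{Remark}

\begin{document}
\title{$(\varphi,\Gamma)$-modules over completed skew group rings:\\ a short proof of the equivalence of categories}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of Z\'abr\'adi's theorem that a $\varphi$-ring $R$ and its completed skew group ring $R\bs H_1,\ell\js$ have equivalent categories of $\varphi$-modules. The comparison isomorphism is read off from a tautological semilinear map, and no equation has to be solved. The same argument covers $(\varphi,\Gamma)$-modules and $T_+$-modules. It applies to the overconvergent and Robba rings, with no condition on the slopes in the latter case.
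\end{abstract}

\section{Introduction}

Colmez's $p$-adic Langlands correspondence for $\GL_2(\Qp)$ \cite{Co} passes through $(\varphi,\Gamma)$-modules over three rings of Laurent series: Fontaine's ring $\mathcal{O_E}$, its overconvergent subring $\mathcal{O}_{\mathcal{E}}^\dagger$, and the Robba ring $\mathcal{R}$. The variable in these rings comes from a subgroup $\Zp$ of the unipotent radical of a Borel subgroup. In higher rank the unipotent radical is usually not commutative, and Schneider and Vign\'eras \cite{SVi} work with a noncommutative ring $\Lambda_\ell(N_0)$ in place of $\mathcal{O_E}$. Nevertheless, these two rings have equivalent categories of \'etale modules by Thm.\ 8.20 in \cite{SVZ}.

Z\'abr\'adi \cite{Z14} extended this to a class of commutative rings $R$ that contains all three rings above. Given a suitable group homomorphism $\ell\colon H_0\to\Zp$ with kernel $H_1$, he defines a ring $S=R\bs H_1,\ell\js=\varprojlim_k S/I_k$ and homomorphisms $\iota\colon R\to S$ and $\ell\colon S\to R$. His main result (Prop.\ 3.1 in \cite{Z14}; we use the numbering of the arXiv version) says that the base change functors $\MM$ along $\iota$ and $\DD$ along $\ell$ are quasi-inverse equivalences on $\varphi$-modules. Prop.\ 3.7 there adds the action of a monoid $T_{+,\ell}$ in the torus of a reductive group.

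The proof in \cite{Z14} runs as follows. One first shows that $\varphi$ is injective on $S$ and that $S$ is free over $\varphi(S)$ on coset representatives, by a Mittag-Leffler argument and a computation with cosets. The resulting expansions are used to show that $\DD$ is faithful. Next, two semilinear matrix equations are solved by infinite series. The faithfulness of $\DD$ shows that the solutions are mutually inverse, which gives $M\cong\MM\DD(M)$. Finally, the expansions are used again for the action of $T_{+,\ell}$. A later paper (section 4.2 of \cite{Z18}) treats a multivariable variant with torsion coefficients, where no section $\iota$ exists. There an equivalence of categories is proved at each finite level, using a section that exists after applying a power of $\varphi$, and the quasi-inverse is obtained as a projective limit of functors.

The aim of this note is to prove both results of \cite{Z14}, in their full generality, by one short argument (Prop.\ \ref{main}). There is a tautological map
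\[
j\colon M\to\MM\DD(M),\qquad m\mapsto1\otimes1\otimes m .
\]
It is natural in $M$, commutes with all the operators, and takes bases to bases. Its only defect is that it is not $S$-linear. However, on the generating set $\varphi^k(M)$ it agrees modulo $I_k$ with a linear isomorphism. This property forces these isomorphisms to be compatible as $k$ grows, and it transfers the naturality and equivariance of $j$ to their limit. So we need neither the structure of $S$ over $\varphi(S)$, nor the matrix equations, nor separate proofs of faithfulness, fullness and invertibility. Categories and functors at finite level are not needed either.

No result of \cite{Z14} is assumed. In section \ref{rings} we construct the rings $S/I_k$ as tensor products of algebras, which makes the ring axioms and the multiplicativity of the operators automatic. Section \ref{equiv} contains the proof of the equivalence, and section \ref{robba} its consequences for \'etale and trianguline objects. The uncompleted rings $\mathcal{R}(N_1,\ell)$, which are also constructed in \cite{Z14}, do not occur in the equivalence and are not discussed here.

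\subsection{Acknowledgements}

The theorem and the rings are due to Z\'abr\'adi, building on his work with Schneider and Vign\'eras. The principle that $\varphi$-modules do not see an ideal killed by a power of $\varphi$ is well known. It underlies Dwork's trick (see \cite{Ka} and Lemma 1.2.6 in \cite{Ki}), and versions of it appear in section 4 of \cite{W} and section 2.12 of \cite{Ma}. The closest earlier argument in the noncommutative setting is the one in \cite{Z18} described above. The contribution of this note is to apply the principle directly to the map $j$. The construction in Lemma \ref{ring} is suggested by Remark 2.12 in \cite{Z14}, where a similar tensor product is derived for rings containing the Iwasawa algebra, and by Schoeneberg's proof of Lemma 2.3 there.

\section{The completed skew group ring}\label{rings}

\begin{df}
A \emph{$\varphi$-ring} is a commutative ring $R$ with an injective group homomorphism $\chi\colon\Zp\to R^\times$ and an injective ring endomorphism $\varphi$, such that $\varphi(\chi(x))=\chi(px)$ for $x\in\Zp$ and $R=\bigoplus_{i=0}^{p-1}\chi(i)\varphi(R)$.
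\end{df}

Fix a $\varphi$-ring $R$. As $\varphi$ is injective, we may substitute the decomposition into itself and get
\begin{equation}\label{iterate}
R=\bigoplus_{i=0}^{p^c-1}\chi(i)\varphi^c(R)\qquad(c\geq1).
\end{equation}
Fix also a group $H_0$ and homomorphisms $\ell\colon H_0\to\Zp$, $\iota\colon\Zp\to H_0$ and $\varphi\colon H_0\to H_0$ such that
\begin{enumerate}[$(i)$]
\item $\ell\iota=\id$, $\ell\varphi=p\ell$, and $\varphi(\iota(x))=\iota(px)$ for $x\in\Zp$;
\item $\varphi(H_0)$ has finite index in $H_0$.
\end{enumerate}
These conditions are among the hypotheses of \cite{Z14}. The other hypotheses made there, for instance that $H_0$ is a pro-$p$ group of finite rank, will not be used.

In order to treat all kinds of modules together, let $T_*$ be a commutative monoid acting on the ring $R$ and on the group $H_0$ by endomorphisms $\varphi_t$ ($t\in T_*$). We assume that $\varphi=\varphi_s$ for a given $s\in T_*$, and that for each $t$ there is an $a(t)\in\Zp$ with
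\begin{equation}\label{monoid}
\varphi_t(\chi(x))=\chi(a(t)x),\qquad\varphi_t(\iota(x))=\iota(a(t)x),\qquad\ell\varphi_t=a(t)\ell .
\end{equation}
The choice $T_*=s^{\mathbb{N}}$ is always possible, and it will give the case of $\varphi$-modules.

Put $H_1:=\Ker(\ell)$, and let $H_k$ be the normal closure of $\varphi^{k-1}(H_1)$ in $H_0$. These subgroups decrease with $k$. They are stable under each $\varphi_t$, since $\varphi_t$ preserves $H_1$ and commutes with $\varphi$. By $(i)$ we have $\varphi^{k-1}(H_1)=H_1\cap\varphi^{k-1}(H_0)$, so $H_1/H_k$ is finite by $(ii)$. Hence for all large $c$ the group $\iota(p^c\Zp)$ acts trivially on $H_1/H_k$ by conjugation, that is, it is central in
\[
G_k:=H_0/H_k=\iota(\Zp)\ltimes H_1/H_k .
\]
We call such an integer $c\geq1$ \emph{admissible} for $k$.

\begin{lem}\label{ring}
The free left $R$-module $S_k:=\bigoplus_{h\in H_1/H_k}Rh$ has a unique ring structure such that, for every admissible $c$,
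\begin{equation}\label{mult}
(rh)\cdot(\chi(i)z\,h')=r\chi(i)z\,\bigl(\iota(i)^{-1}h\,\iota(i)h'\bigr)
\end{equation}
for $r\in R$, $z\in\varphi^c(R)$, $i\in\Zp$ and $h,h'\in H_1/H_k$. The inclusion $R\to S_k$, the projection $S_{k+1}\to S_k$, and the maps $\varphi_t\colon S_k\to S_k$, $rh\mapsto\varphi_t(r)\varphi_t(h)$, are ring homomorphisms.
\end{lem}

\begin{proof}
Let $c$ be admissible and let $A:=\mathbb{Z}[p^c\Zp]$ be the group ring of the abstract group $p^c\Zp$. It maps to $\varphi^c(R)$ by $\chi$, and to the centre of $\mathbb{Z}[G_k]$ by $\iota$. So we have the tensor product of $A$-algebras
\begin{equation}\label{tensor}
\varphi^c(R)\otimes_A\mathbb{Z}[G_k].
\end{equation}
By \eqref{iterate}, the rule $z\otimes\iota(i)\mapsto z\chi(i)$ is a ring isomorphism $\varphi^c(R)\otimes_A\mathbb{Z}[\iota(\Zp)]\cong R$. Since $\mathbb{Z}[G_k]=\bigoplus_h\mathbb{Z}[\iota(\Zp)]h$, this identifies \eqref{tensor} with $S_k$. Then $R$ is a subring, and \eqref{mult} holds for $c$, hence for all larger integers. By \eqref{iterate}, formula \eqref{mult} for a single $c$ determines the product. So the ring structure is unique and independent of $c$.

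For a common admissible $c$, the projection $S_{k+1}\to S_k$ is the homomorphism of the algebras \eqref{tensor} induced by $G_{k+1}\to G_k$. The map $\varphi_t$ is the endomorphism $\varphi_t\otimes\varphi_t$ of \eqref{tensor}, which is well defined by \eqref{monoid}.
\end{proof}

Formula \eqref{mult} is the definition of the skew group ring $R[H_1/H_k,\ell]$ in \cite{Z14}. As there, we put
\[
S=R\bs H_1,\ell\js:=\varprojlim_kS_k,\qquad I_k:=\Ker(S\to S_k).
\]
The transition maps are surjective and $T_*$-equivariant. So $S/I_k=S_k$, and $T_*$ acts on $S$ preserving each $I_k$. We write $\ell\colon S\to S_1=R$ for the projection, and $\iota\colon R\to S$ for the limit of the inclusions. These are $T_*$-equivariant ring homomorphisms with $\ell\iota=\id_R$.

\begin{lem}\label{scalar}
For every $y\in\varphi^k(S)$ we have $y\equiv\iota\ell(y)\pmod{I_k}$.
\end{lem}

\begin{proof}
Since $\varphi^k(H_1)\subseteq H_k$, we have $\varphi^k(S_k)\subseteq R$. So $y\equiv\iota(r)\pmod{I_k}$ for some $r\in R$, and applying $\ell$ gives $r=\ell(y)$.
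\end{proof}

\section{The equivalence of categories}\label{equiv}

Let $B$ be either $R$ or $S$. We denote by $\mathfrak{M}(B,T_*)$ the category of finite free left $B$-modules $M$ with a semilinear action of $T_*$ such that $1\otimes\varphi\colon B\otimes_{B,\varphi}M\to M$ is bijective. The condition says that $\varphi$ takes one, equivalently every, basis of $M$ to a basis. Morphisms are the $B$-linear $T_*$-equivariant maps. For $T_*=s^{\mathbb{N}}$ this is the category of $\varphi$-modules over $B$. Base change, with $t$ acting by $\varphi_t\otimes\varphi_t$, gives the functors
\begin{align*}
\DD&:=R\otimes_{S,\ell}\cdot\ \colon\ \mathfrak{M}(S,T_*)\to\mathfrak{M}(R,T_*),\\
\MM&:=S\otimes_{R,\iota}\cdot\ \colon\ \mathfrak{M}(R,T_*)\to\mathfrak{M}(S,T_*).
\end{align*}
The case $T_*=s^{\mathbb{N}}$ of the next statement is Prop.\ 3.1 in \cite{Z14}.

\begin{pro}\label{main}
There are natural isomorphisms $\DD\MM\cong\id$ and $\MM\DD\cong\id$. In particular, $\mathfrak{M}(R\bs H_1,\ell\js,T_*)$ is equivalent to $\mathfrak{M}(R,T_*)$.
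\end{pro}

\begin{proof}
The first isomorphism comes from $\ell\iota=\id_R$. For the second, let $M$ be an object of $\mathfrak{M}(S,T_*)$, put $M':=\MM\DD(M)$, and define $j\colon M\to M'$ by $j(m):=1\otimes1\otimes m$. This map is $\iota\ell$-semilinear, $T_*$-equivariant and natural in $M$, and it takes bases to bases.

\emph{Step 1: the isomorphism.} Choose a basis $(e_i)$ of $M$. For $k\geq1$ let $\Theta_k\colon M\to M'$ be the $S$-linear isomorphism taking the basis $(\varphi^ke_i)$ to the basis $(j\varphi^ke_i)$. Any $m\in\varphi^k(M)$ has the form $\sum_iy_i\,\varphi^ke_i$ with $y_i\in\varphi^k(S)$, so Lemma \ref{scalar} gives
\[
\Theta_k(m)=\sum_iy_i\,j\varphi^ke_i\equiv\sum_i\iota\ell(y_i)\,j\varphi^ke_i=j(m)\pmod{I_kM'}.
\]
In particular, $\Theta_{k+1}$ and $\Theta_k$ are both congruent to $j$ modulo $I_kM'$ on the generating set $\varphi^{k+1}(M)$. Hence they induce the same isomorphism $M/I_kM\to M'/I_kM'$. As $M$ and $M'$ are finite free over $S=\varprojlim S/I_k$, the projective limit of these isomorphisms is an $S$-linear isomorphism $\Theta\colon M\to M'$. It satisfies
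\begin{equation}\label{key}
\Theta(m)\equiv j(m)\pmod{I_kM'}\qquad\text{for all }k\geq1\text{ and }m\in\varphi^k(M).
\end{equation}

\emph{Step 2: naturality and equivariance.} Let $f\colon M_1\to M_2$ be either a morphism, or one of the operators $\varphi_t$ (with $M_1=M_2$). Let $f'\colon M_1'\to M_2'$ be the induced map. In both cases $f(\varphi^kM_1)\subseteq\varphi^kM_2$ and $f'(I_kM_1')\subseteq I_kM_2'$. So for $m\in\varphi^k(M_1)$ we get from \eqref{key}
\[
\Theta f(m)\equiv jf(m)=f'j(m)\equiv f'\Theta(m)\pmod{I_kM_2'}.
\]
The map $\Theta f-f'\Theta$ is linear (resp.\ $\varphi_t$-semilinear), and $\varphi^k(M_1)$ generates $M_1$ for every $k$. Therefore the image of this map lies in $\bigcap_kI_kM_2'=0$.
\end{proof}

\begin{rem}
Let $C$ be the matrix of $\varphi$, so that $\varphi e_i=\sum_nC_{in}e_n$. Then $\varphi^k$ has the matrix $C_k=\varphi^{k-1}(C)\cdots\varphi(C)C$. In the bases $(je_i)$ and $(e_i)$ the matrix of $\Theta_k^{-1}$ is $\iota\ell(C_k)^{-1}C_k$. The series for the matrix $\id+X$ in \cite{Z14} telescopes, and these products are its partial sums. So $\Theta$ is the same isomorphism as the one found there.
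\end{rem}

\subsection{Split reductive groups}

Let $G$ be the group of $\Qp$-points of a split connected reductive group with connected centre. Let $P=TN$ be a Borel subgroup, $\Delta$ the set of simple roots, and $N_\beta$ the root subgroup of a positive root $\beta$. The data in section 3.1 of \cite{Z14} are:
\begin{itemize}
\item a compact open subgroup $N_0\leq N$ which is the product of the groups $N_0\cap N_\beta$ in any order;
\item a linear functional on the quotient $\prod_{\alpha\in\Delta}N_\alpha$ of $N$, viewed as a map $\ell\colon N\to\Qp$, with $\ell(N_0)=\Zp$;
\item a cocharacter $\xi$ of $T$ with $\alpha\circ\xi=\id$ for all $\alpha\in\Delta$.
\end{itemize}
Put $N_1:=N_0\cap\Ker(\ell)$ and $s:=\xi(p)$, and write $\varphi_t$ for the conjugation by $t\in T$. The monoid
\[
T_{+,\ell}:=\{t\in T\mid\varphi_t(N_0)\subseteq N_0,\ \varphi_t(N_1)\subseteq N_1\}
\]
contains $\xi(\Zp\setminus\{0\})$. If $\ell$ is the projection to one simple root subgroup, it equals $T_+:=\{t\in T\mid\varphi_t(N_0)\subseteq N_0\}$. An element $t\in T_{+,\ell}$ acts on $N_0/N_1\cong\Zp$ as multiplication by some $a(t)\in\Zp\setminus\{0\}$.

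A \emph{$(\varphi,\Gamma)$-ring} is a $\varphi$-ring $R$ on which $\Gamma=\Zp^\times$ acts by ring automorphisms commuting with $\varphi$, with $\gamma(\chi(x))=\chi(\gamma x)$. The monoid $\Zp\setminus\{0\}=p^{\mathbb{N}}\times\Gamma$ then acts on $R$, with $p$ acting as $\varphi$. We let $T_{+,\ell}$ act on $R$ through $a$.

To define the action of $T_{+,\ell}$ on $\MM(D)$ one takes $\iota$ to be a $T_{+,\ell}$-equivariant section of $\ell\colon N_0\to\Zp$. Such sections exist. Indeed, $\Zp$ is the sum of the ideals $\ell(N_0\cap N_\alpha)$ for $\alpha\in\Delta$, so $\ell\colon N_0\cap N_\alpha\to\Zp$ is an isomorphism for some $\alpha$. Its inverse is equivariant because $N_0\cap N_\alpha$ is stable under $T_{+,\ell}$. For any equivariant section we obtain Prop.\ 3.7 in \cite{Z14}:

\begin{cor}\label{reductive}
Let $R$ be a $(\varphi,\Gamma)$-ring, and let $T_*$ be $T_{+,\ell}$ or any submonoid of it containing $s$. Then $\DD$ and $\MM$ are mutually quasi-inverse functors between $\mathfrak{M}(R\bs N_1,\ell\js,T_*)$ and $\mathfrak{M}(R,T_*)$.
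\end{cor}

\begin{proof}
Take $H_0=N_0$. Conditions $(i)$ and \eqref{monoid} hold by construction, as $a(s)=p$. Condition $(ii)$ holds because $sN_0s^{-1}$ is open in the compact group $N_0$. So Prop.\ \ref{main} applies.
\end{proof}

\section{Overconvergent and Robba rings}\label{robba}

Let $K/\Qp$ be a finite extension with ring of integers $o_K$. The usual rings $\mathcal{O_E}$, $\mathcal{E}$, $\mathcal{O}_{\mathcal{E}}^\dagger$, $\mathcal{E}^\dagger$ and $\mathcal{R}$ of Laurent series in a variable $Z$, with coefficients in $o_K$ or $K$, are $(\varphi,\Gamma)$-rings with $\chi(x)=(1+Z)^x$. So Cor.\ \ref{reductive} applies to each of them.

An object over $\mathcal{R}$ (resp.\ over $\mathcal{R}\bs N_1,\ell\js$) is called \emph{\'etale} if it is isomorphic to the base change of an object over $\mathcal{O}_{\mathcal{E}}^\dagger$ (resp.\ over $\mathcal{O}_{\mathcal{E}}^\dagger\bs N_1,\ell\js$). It is called \emph{trianguline} if, after a finite extension of $K$, it is a successive extension of objects of rank one, which need not be \'etale.

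\begin{cor}
The equivalences of Cor.\ \ref{reductive} commute with base change along homomorphisms of $(\varphi,\Gamma)$-rings. For $R=\mathcal{R}$, both $\DD$ and $\MM$ preserve \'etale objects and trianguline objects.
\end{cor}

\begin{proof}
By \eqref{mult}, a homomorphism $R\to R'$ compatible with $\chi$, $\varphi$ and $\Gamma$ induces an equivariant ring homomorphism $R\bs N_1,\ell\js\to R'\bs N_1,\ell\js$. This commutes with $\ell$ and $\iota$, which proves the first claim. The inclusion $\mathcal{O}_{\mathcal{E}}^\dagger\subset\mathcal{R}$ then gives the claim on \'etale objects. The inclusions $\mathcal{R}\subseteq L\otimes_K\mathcal{R}$ show that both functors commute with finite extensions $L/K$. They also preserve ranks and short exact sequences, since a short exact sequence of free modules splits. This gives the claim on trianguline objects.
\end{proof}

\begin{rem}
For $T_*=\xi(\Zp\setminus\{0\})$ our objects are $(\varphi,\Gamma)$-modules. Give $S$ the projective limit of the product topologies on the $S_k$, and call an object continuous if in some basis the matrix of $\gamma\in\Gamma$ depends continuously on $\gamma$. The maps $\ell$ and $\iota$ are continuous, so $\DD$ and $\MM$ preserve continuous objects.

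The link with Galois representations now comes from the classical theory, as it does in \cite{Z14}. Continuous representations of $\Gal(\overline{\mathbb{Q}}_p/\Qp)$ on finite free $o_K$-modules are equivalent to continuous objects over $\mathcal{O_E}$ by \cite{F}, and to those over $\mathcal{O}_{\mathcal{E}}^\dagger$ by \cite{CC}. Together with Prop.\ 1.5.5 in \cite{Ke}, these results show that continuous finite dimensional representations over $K$ are equivalent to continuous \'etale objects over $\mathcal{R}$. By the above, all three statements remain true when the ring $R$ is replaced by $R\bs N_1,\ell\js$.
\end{rem}

\end{document}
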